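\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dvg}{div}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\dv}{\mathrm{dv}}
\newcommand{\lam}{\lambda}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\pl}{\partial}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\half}{\frac12}
\newcommand{\Xb}{\bar X}

\begin{document}

\title[The odd Selberg zeta function and the light cone]
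{The odd Selberg zeta function of a convex co-compact hyperbolic
manifold, seen from the light cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Guillarmou, Moroianu and Park
which continues the Selberg zeta function of odd type of a convex
co-compact spin manifold $\Gamma\backslash\hh^{2n+1}$ and computes its
divisor from the resonances of the Dirac operator. On the future cone of
Minkowski space the Dirac operator is inverted by one explicit integral.
This turns resonances into eigenvalues of an operator on a compact
manifold with boundary, and the logarithmic derivative of the zeta
function into an ordinary trace. No scattering theory and no
pseudo-differential calculus are needed. Millson's formula for the eta
invariant follows by a contour integration.
\end{abstract}
\maketitle

\section{Introduction}

The eta invariant of Atiyah, Patodi and Singer \cite{APS} is a
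regularized difference between the numbers of positive and negative
eigenvalues of a self-adjoint elliptic operator. On a closed hyperbolic
manifold it can be read from the closed geodesics: for the odd signature
operator, Millson \cite{M} identified $e^{\pi i\eta}$ with the central
value of a zeta function of Selberg type. Guillarmou, Moroianu and Park
\cite{GMP} proved the analogue for the Dirac operator on convex
co-compact manifolds, whose spectrum is continuous, and they determined
the divisor of the zeta function. The purpose of this paper is to obtain
their theorem by elementary means.

In infinite volume, zeta functions of this kind can be continued by
Fried's transfer operators \cite{Fr}. Their divisors are usually
computed by scattering theory, as in the work of Patterson--Perry
\cite{PP} and Bunke--Olbrich \cite{BO1,BO2}, and recently of Doll--Pohl
\cite{DP} for orbisurfaces. The proof in \cite{GMP} belongs to this line,
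and we know of no other proof of its divisor formula. It uses the
$0$-calculus, Eisenstein series and the scattering operator, a
Maass--Selberg relation, the Kontsevich--Vishik trace, the
Gohberg--Sigal factorization, Mazzeo's unique continuation theorem and
harmonic analysis on the spin group. None of these appears below.
\vspace{0.3cm}

Let $n\geq1$, $\hh=\hh^{2n+1}$, and let $\Gamma$ be a torsion-free convex
co-compact subgroup of $\mathrm{Spin}(2n+1,1)$ such that
$X=\Gamma\backslash\hh$ has infinite volume. Let $D$ be the Dirac
operator on the spinor bundle $\Sigma$ of $X$, and put
\[
R_\pm(\lam)=(D\pm i\lam)^{-1},\qquad \Re\lam>0 .
\]
An element $\gamma\neq1$ of $\Gamma$ is the $j(\gamma)$-th power of a
primitive element, and it translates its axis by a length $\ell(\gamma)$
in the direction of a unit vector $T$. At a point of the axis, $\gamma$
followed by parallel transport back to that point gives the holonomy
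$h_\gamma\in\mathrm{Spin}(2n)$, with image $O_\gamma\in\mathrm{SO}(2n)$.
Let $\chi_\pm(\gamma)$ be the trace of $h_\gamma$ on the
$\pm i$-eigenspace of the Clifford multiplication $\cl(T)$. Set
$\Delta(\gamma)=|\det(e^{\ell(\gamma)/2}O_\gamma-e^{-\ell(\gamma)/2})|$,
which is $|\det(1-P(\gamma))|^{1/2}$ for the Poincar\'e map $P(\gamma)$.
For $\Re\lam$ large, define
\begin{equation}\label{zeta}
Z_\pm(\lam)=\exp\Big(-\sum_{[\gamma]\neq1}
\frac{\chi_\pm(\gamma)}{j(\gamma)\Delta(\gamma)}\,e^{-\lam\ell(\gamma)}\Big),
\qquad Z^o(\lam)=\frac{Z_+(\lam)}{Z_-(\lam)},
\end{equation}
the sum running over conjugacy classes. Thus $Z^o$ is the Selberg zeta
function of odd type of \cite[\S5]{GMP}. A meromorphic family of
operators is called \emph{finite meromorphic} if the coefficients of its
polar parts have finite rank.

\begin{theorem}[Guillarmou--Moroianu--Park]\label{th1}
The resolvents $R_\pm(\lam):C_0^\infty(X,\Sigma)\to C^\infty(X,\Sigma)$
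extend to finite meromorphic families on $\cc$, without poles in
$\{\Re\lam\geq0\}$. The function $Z^o$ extends meromorphically to $\cc$,
without zeros or poles in $\{\Re\lam\geq0\}$. Its order at any point
$\lam_0$, counted positively for zeros, is
\[
m_-(\lam_0)-m_+(\lam_0),\qquad\text{where }\
m_\pm(\lam_0):=\rank\Res_{\lam_0}R_\pm(\lam).
\]
\end{theorem}

In \cite{GMP} the last assertion is worded as an equivalence between
being a zero or pole of $Z^o$ and being a pole of $R_+$ or $R_-$. This
wording has to allow the order zero, because the two multiplicities can
cancel. An example is given in \S\ref{s:divisor}.

\begin{theorem}[Guillarmou--Moroianu--Park]\label{th2}
For $t>0$ the local trace of $De^{-tD^2}$ is integrable on $X$. If
$\Theta(t)$ denotes its integral, then
$\eta(D):=\pi^{-1/2}\int_0^\infty t^{-1/2}\Theta(t)\,dt$ converges
absolutely, and $e^{\pi i\eta(D)}=Z^o(0)$.
\end{theorem}

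The other topics of \cite{GMP}, namely general asymptotically hyperbolic
metrics, the signature operator and Schottky space, are not treated here.
\vspace{0.3cm}

The proof has three steps. First, $D+i\lam$ is conjugate to $A-\lam$,
where $A$ is a first order operator on a compactification $\Xb$ of $X$.
The operator $A-\lam$ has an explicit local inverse which preserves
smoothness up to the boundary, and patching gives a parametrix $M(\lam)$
with a smoothing error. Next we prove that
\begin{equation}\label{key}
\frac{Z_-'(\lam)}{Z_-(\lam)}=\Tr\big(M(\lam)-(A-\lam)^{-1}\big),
\end{equation}
so that residues come from ranks of spectral projectors. Finally, the
exceptional points $-\half-\nn_0$, which need a separate and delicate
analysis in the scattering approach, are real. At real points the two
chiralities cancel by complex conjugation, and nothing has to be computed.

Several ingredients are borrowed. Passing to a Lorentzian cone, on which
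outgoing solutions become smooth, is the idea of Vasy \cite{V1,V2}; it is
related to the ambient metric \cite{FG,GJMS}, and Hadfield \cite{H} used
it on convex co-compact quotients. Warnick \cite{W} realized resonances
as eigenvalues of a generator. We replace their estimates by a formula of
M.~Riesz \cite{R}. Eelbode and Sommen \cite{ES,E} already derived the
fundamental solution of the hyperbolic Dirac operator from the Minkowski
one. Patching model resolvents is the method of Guillop\'e--Zworski
\cite{GZ}, also used in \cite{GMP}, and the orbital integral is Selberg's
\cite{S}. Analyticity of resonant states, which we get directly from the
kernel, is proved for scalar Vasy operators in \cite{Zu}. We have not
found \eqref{key}, or this treatment of the exceptional points, in the
literature.

Besides calculus and basic operator theory, we use three standard facts.
The Dirac operator of a complete manifold is essentially self-adjoint.
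The number of classes $[\gamma]$ with $\ell(\gamma)\leq L$ is finite and
grows at most exponentially. If $K(\lam)$ is a finite meromorphic family
of compact operators on a Hilbert space, over a connected open set, and
$1+K(\lam)$ is invertible at one point, then $(1+K(\lam))^{-1}$ is finite
meromorphic (the Fredholm theorem, \cite[Appendix C]{DZ}).

\section{The Dirac operator on the future cone}

Throughout the paper,
\[
s=\lam+n+\tfrac12 .
\]
Replacing $\cl$ by $-\cl$ changes $D$ into $-D$ and $R_+$ into $-R_-$,
and exchanges $Z_+$ with $Z_-$. We therefore study only the pair
$(R_+,Z_-)$. Each result has a counterpart for $(R_-,Z_+)$.

\subsection{Homogeneous spinors}
On $\rr^{2n+2}$ put $\langle y,z\rangle=y_0z_0-\sum_{a\geq1}y_az_a$,
$q(y)=\langle y,y\rangle$ and $C=\{q\geq0,\ y_0>0\}$. Then
$\hh=C\cap\{q=1\}$. It is compactified by the space of rays $C/\rr_+$,
which we identify with the ball $C_1=C\cap\{y_0=1\}$.

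Let $S=S^+\oplus S^-$ be the complex spinor module, $\dim S^\pm=2^n$.
Vectors act on it with $y^2=q(y)$ and exchange $S^+$ and $S^-$. The spin
group acts on vectors by $\gamma(y)=\gamma y\gamma^{-1}$. There is an
invariant Hermitian form $(\cdot,\cdot)$ on $S$ for which vectors act
symmetrically and $(y\,\cdot,\cdot)$ is positive definite for $y$ in the
interior of $C$. If $(e^a)$ is dual to the standard basis, the flat Dirac
operator $\Dc=\sum e^a\pl_a$ has square $\Box$, the wave operator. The
following computation is carried out in the Appendix.

\begin{lemma}\label{dictionary}
With a suitable labelling of $S^\pm$, the spinor bundle of $\hh$ is
$\hh\times S^+$, with metric $(y\,\cdot,\cdot)$ and $\cl(v)=iyv$ at the
point $y$. If $u$ is $S^+$-valued and homogeneous of degree $-s$, then
\[
(D+i\lam)u=-iy\,\Dc u\quad\text{on }\hh .
\]
For $\gamma\neq1$ in $\Gamma$ one has
$\tr_{S^\pm}\gamma=e^{\mp\ell(\gamma)/2}\chi_+(\gamma)
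+e^{\pm\ell(\gamma)/2}\chi_-(\gamma)$.
\end{lemma}

If $u$ is homogeneous of degree $-s$ and $q^kw$ of degree $1-s$, Euler's
identity gives
\begin{gather}
\Dc(yu)+y\Dc u=(1-2\lam)u,\label{anti}\\
\Box(q^kw)=4k(\tfrac12-\lam-k)\,q^{k-1}w+q^k\Box w.\label{indicial}
\end{gather}

Polar coordinates define a density $d\sigma$ on any cross-section of $C$,
by $d(t\omega)=t^{2n+1}dt\,d\sigma(\omega)$. On $\hh$ it is the volume
$\dv$. For a function homogeneous of degree $-2n-2$, the integral against
$d\sigma$ does not depend on the cross-section. If $J$ is a $C^1$ vector
field on $C$, homogeneous of degree $-2n-1$, then
\begin{equation}\label{stokes}
\int\dvg J\,d\sigma=-\int_{\pl}\langle J,y\rangle\,d\nu ,
\end{equation}
where $d\nu$ is a positive density on the boundary of a compact
cross-section. This is the divergence theorem in the region between the
cross-section and its dilate by $2$, through which the fluxes are equal.
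It also holds on the quotient by $\Gamma$.

\subsection{The resolvent on $\hh^{2n+1}$}
In $\{v_0>0\}$ the characteristic function $1_C(v)$ equals
$\theta(q(v))$, with $\theta$ the Heaviside function, and
$\Box\,\theta^{(k)}(q)=4(n-k)\theta^{(k+1)}(q)$. With
$\kappa=2^{2n+1}\pi^nn!$ we obtain Riesz's formulas
\begin{equation}\label{riesz}
\Dc^{2n+1}1_C=\kappa\pi^{-n}\,v\,\delta^{(n)}(q(v))\ \text{ in }\{v_0>0\},
\qquad \Box^{n+1}1_C=\kappa\,\delta_0 .
\end{equation}
For the second one, note that $\Box^{n+1}1_C$ is supported at $0$ and
homogeneous of degree $-2n-2$, and that its value on $e^{-v_0}$ is
$\int_Ce^{-v_0}dv=\kappa$.

Let $\Fc_s\simeq C^\infty(C_1,S)$ be the space of $S$-valued functions on
$C$ which are homogeneous of degree $-s$ and smooth up to the boundary.
For $f\in\Fc_{s+1}$ and $\Re s>0$ we define
\begin{equation}\label{defE}
E(\lam)f(y)=\kappa^{-1}\int_C(\Dc^{2n+1}f)(y+v)\,dv .
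\end{equation}

\begin{proposition}\label{model}
{\rm(i)} The family $E(\lam):\Fc_{s+1}\to\Fc_s$ extends meromorphically to
$\cc$ as a two-sided inverse of $\Dc$. Its poles are simple and lie in
$\{s\in-\nn_0\}$. Each residue has the form $E_0\Dc$, where $E_0$ is a
real scalar operator of finite rank.

{\rm(ii)} If $\Re\lam>-\half$ and $y\notin\supp f$, then
$E(\lam)f(y)=\int E(\lam;y,z)f(z)\,d\sigma(z)$, where
\begin{equation}\label{kernel}
E(\lam;y,z)=\Big(-\frac{\pl_p}{2\pi}\Big)^n\,
\frac{\tau^{\lam+\half}\,y-\tau^{\lam-\half}\,z}{2\mu},\qquad
\mu=\sqrt{p^2-q(y)q(z)},\quad \tau=\frac{q(z)}{p+\mu},
\end{equation}
and $p$ is set equal to $\langle y,z\rangle$ after differentiation.
\end{proposition}

\begin{proof}
(i) The function $F=\Dc^{2n+1}f$ has degree $-s-2n-2$, and $C+C\subset C$.
So for $\Re s>0$ the integral \eqref{defE} converges with all its
derivatives in $y\in C$, and defines an element of $\Fc_s$. The
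identities $\Dc E=1$ and $E\Dc=1$ follow from \eqref{riesz}. The
substitution $v=\omega/t$, with $\omega\in C_1$, gives
\[
E(\lam)f(y)=\kappa^{-1}\int_{C_1}\int_0^\infty
t^{s-1}F(\omega+ty)\,dt\,d\omega .
\]
The part $t\geq1$ is the integral \eqref{defE} over $\{v_0\leq1\}$, and is
entire. The part $t\leq1$ is continued by Taylor's formula in $t$. It has
at most simple poles at $s=-k$, $k\in\nn_0$, with residue
\[
\frac1{\kappa\,k!}\int_{C_1}
\Big(\big(\textstyle\sum_ay_a\pl_a\big)^k\Box^n\Dc f\Big)(\omega)\,d\omega .
\]
This is a polynomial of degree $k$ in $y$, which proves (i).

(ii) By analytic continuation we may take $\Re s$ large. In polar
coordinates,
\[
E(\lam)f(y)=\kappa^{-1}\int\Big(\int_0^\infty1_C(tz-y)\,t^{-s-1}dt\Big)
F(z)\,d\sigma(z).
\]
The larger root of $q(tz-y)=t^2q(z)-2tp+q(y)$ is $t=1/\tau$, so the inner
integral is $\tau^s/s$. It is smooth for $z$ in the interior of $C$ off
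the ray of $y$, and vanishes to high order on $\pl C$. We may thus
integrate by parts $2n+1$ times, using \eqref{stokes}. By \eqref{riesz}
the resulting kernel is
\[
\pi^{-n}\int(y-tz)\,\delta^{(n)}\big(q(tz-y)\big)\,t^{2n-s}dt
=\Big(-\frac{\pl_p}{2\pi}\Big)^n\int(y-tz)\,
\delta\big(q(tz-y)\big)\,t^{n-s}dt,
\]
both integrals being taken near $t=1/\tau$. At that point
$\pl_tq(tz-y)=2\mu$, and \eqref{kernel} follows.
\end{proof}

If $y,z\in C$ are not proportional, then $p\geq\mu>0$. Hence, off the
diagonal and up to the boundary,
\begin{equation}\label{structure}
E(\lam;y,z)=q(z)^{\lam-\half}\times
\big(\text{a function entire in $\lam$ and real-analytic in $y,z$}\big).
\end{equation}
For $y,z\in\hh$ at distance $r$ we have $p=\cosh r$, $\mu=\sinh r$ and
$\tau=e^{-r}$, so that
\begin{equation}\label{onH}
E(\lam;y,z)=a_{\lam+\half}(r)\,y-a_{\lam-\half}(r)\,z,\qquad
a_\nu(r)=\Big(-\frac1{2\pi}\frac{d}{d\cosh r}\Big)^n
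\frac{e^{-\nu r}}{2\sinh r}.
\end{equation}
For $r$ bounded away from $0$, $a_\nu(r)=O((1+|\nu|)^ne^{-r\Re\nu})$.

\subsection{Convex co-compact quotients}
Let $C_\Gamma$ be $C$ with the rays over the limit set removed. The group
$\Gamma$ acts freely, properly and co-compactly on $C_\Gamma/\rr_+$. The
quotient $\Xb$ is a compact manifold with non-empty boundary and interior
$X$. The bundle $\Sigma$ extends to $\Xb$: its sections are the
$\Gamma$-equivariant functions $C_\Gamma\to S^+$ of degree $0$. We omit
it from the notation for function spaces.

A partition of unity gives a smooth $\Gamma$-invariant function
$\rho_1>0$ on $C_\Gamma$, homogeneous of degree $1$. Put
$\rho=(\rho_1^2+cq)^{1/2}$. Then
$q(\rho\nabla\rho)=\rho_1^2(q(\nabla\rho_1)+2c)+c^2q$, which is positive
for a large constant $c$, and $\langle\nabla\rho,y\rangle=\rho>0$. So
$\nabla\rho$ is timelike and future directed. In particular the Clifford
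multiplication $B$ by $\nabla\rho$ is invertible. We identify $\Xb$ with
$\Gamma\backslash\{\rho=1\}$ and put $x=\sqrt q/\rho$. The function $x^2$
is a boundary defining function of $\Xb$.

The first order operator $A=\rho B^{-1}\Dc-n-\half$ on $\Xb$ has smooth
coefficients, and
\begin{equation}\label{defA}
\rho^{s+1}\Dc(\rho^{-s}f)=B(A-\lam)f,\qquad f\in C^\infty(\Xb).
\end{equation}
By Lemma \ref{dictionary}, with the bundle automorphism
$b=-i\rho^{-1}yB$ over $X$,
\begin{equation}\label{conj}
D+i\lam=b\,x^s(A-\lam)x^{-s}.
\end{equation}
For $f\in C^\infty(\Xb)$, the norm of $x^sf$ in $\Sigma$ is
$O(x^{\Re\lam+n})$, while $\dv=x^{-2n-2}d\sigma$. Therefore
\begin{equation}\label{L2}
x^sC^\infty(\Xb)\subset L^2(X,\Sigma)\qquad\text{if }\Re\lam>0 .
\end{equation}

\section{Resolvent of the Dirac operator on the quotient}

\subsection{The parametrix}
Choose a finite partition of unity $(\phi_j)$ on $\Xb$, and real cut-off
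functions $\psi_j$ equal to $1$ near $\supp\phi_j$, supported in open
sets which lift diffeomorphically to $C_\Gamma/\rr_+$. In such a lift,
$G(\lam)=\rho^sE(\lam)\rho^{-s-1}B$ inverts $A-\lam$, by \eqref{defA}. So
\[
M(\lam):=\sum_j\psi_jG(\lam)\phi_j\quad\text{satisfies}\quad
(A-\lam)M(\lam)=1+K(\lam),\quad
K(\lam)=\sum_j[A,\psi_j]G(\lam)\phi_j .
\]
Both $M$ and $K$ are finite meromorphic on $C^\infty(\Xb)$. Kernels on
$\Xb$ are taken with respect to $d\sigma$.

\begin{proposition}\label{resolvent}
The operator $A-\lam$ on $C^\infty(\Xb)$ has a two-sided inverse
$Q(\lam)$, finite meromorphic on $\cc$ and holomorphic for $\Re\lam>0$.
The resolvent $R_+$ is continued by
\begin{equation}\label{RQ}
R_+(\lam)=x^sQ(\lam)x^{-s}b^{-1}:C_0^\infty(X)\to C^\infty(X).
\end{equation}
On any half-plane $\{\Re\lam>-a\}$, and for $k$ large, $M(\lam)-Q(\lam)$
is a meromorphic family of maps $H^k(\Xb)\to C^\infty(\Xb)$. For
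$\Re\lam>0$ its kernel is $x(z)^{2\lam-1}$ times a smooth section over
$\Xb\times\Xb$.
\end{proposition}

\begin{proof}
The supports of $d\psi_j$ and $\phi_j$ are disjoint. By
\eqref{structure}, the kernel of $K(\lam)$ is thus
$x(z)^{2\lam-1}K_0(\lam;y,z)$, with $K_0$ entire in $\lam$ and smooth on
$\Xb\times\Xb$. Taylor's formula in $x(z)^2$ continues $K(\lam)$
meromorphically to $\{\Re\lam>-a\}$ as a map $H^k\to C^\infty$, for $k$
large. Its polar parts have finite rank, because this is so on the dense
subspace $C^\infty$.

Let $y\in\supp d\psi_j$ and $z\in\supp\phi_j$, with $\rho(y)=\rho(z)=1$.
If $q(z)=0$ then $\tau=0$. Otherwise $z/\tau-y\in C$, so $\rho$ increases
strictly along the segment from $y$ to $z/\tau$, which means that
$\tau<1$. By compactness, $\tau\leq\tau_0<1$ for all such pairs. As
$\pl_p\tau=-\tau/\mu$, formula \eqref{kernel} shows that the norm of
$K(\lam)$ on $C^0(\Xb)$ is $O(\lam^n\tau_0^\lam)$ as $\lam\to+\infty$. So
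for large real $\lam$ the operator $1+K(\lam)$ is injective on $H^k$, and
therefore invertible.

By the Fredholm theorem, $(1+K)^{-1}$ is finite meromorphic on $H^k$.
Since $(1+K)^{-1}=1-K(1+K)^{-1}$, it is also finite meromorphic on
$C^\infty(\Xb)$. Hence $Q=M(1+K)^{-1}$ is a finite meromorphic right
inverse of $A-\lam$, and $M-Q=MK(1+K)^{-1}$ maps $H^k$ to $C^\infty$.

For $\Re\lam>0$, the operator $A-\lam$ is injective on $C^\infty(\Xb)$,
by \eqref{conj}, \eqref{L2} and the self-adjointness of $D$. So $Q$ is
also a left inverse, there and by continuation everywhere. It has no pole
with $\Re\lam>0$, since the leading Laurent coefficient at a pole takes
values in $\ker(A-\lam)$. Formula \eqref{RQ} follows from \eqref{conj}
and \eqref{L2}. Finally $M-Q=QK$ has the kernel
$x(z)^{2\lam-1}\big(Q(\lam)K_0(\lam;\cdot,z)\big)(y)$.
\end{proof}

\subsection{The imaginary axis}
\begin{proposition}\label{axis}
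The family $Q(\lam)$ has no pole with $\Re\lam=0$.
\end{proposition}

\begin{proof}
Suppose that $\Re\lam=0$ and $(A-\lam)f=0$, with $f\in C^\infty(\Xb)$. We
must show that $u=\rho^{-s}f$, which solves $\Dc u=0$, is zero.

The vector field $J$ defined by $\langle J,v\rangle=(vu,u)$ is
$\Gamma$-invariant, divergence free and of degree $-2\Re s=-2n-1$. By
\eqref{stokes}, the integral of $(yu,u)$ over $\pl\Xb$ vanishes. The form
$(y\,\cdot,\cdot)$ is positive semi-definite on $\pl C$, so $yu=0$ on the
boundary. By \eqref{anti} we have $\Box(yu)=(1-2\lam)\Dc u=0$. Now
\eqref{indicial} shows inductively that $yu$ is divisible by $q^k$ for
every $k\geq1$. Thus $yu$ vanishes to infinite order at the boundary.

On the other hand, let $\psi$ be a compactly supported cut-off on
$C_\Gamma/\rr_+$, equal to $1$ near a given point. Then
$\psi u=E(\lam)\big((\Dc\psi)u\big)$, and $\Dc\psi$ vanishes near that
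point. By \eqref{structure}, $u$ is real-analytic there, even if the
point lies on the boundary. Since $C_\Gamma$ is connected, $yu=0$
everywhere, and so $u=0$.
\end{proof}

\subsection{Multiplicities of resonances}
Fix $\lam_0\in\cc$ and put $\Pi=-\Res_{\lam_0}Q$. Comparing Laurent
coefficients in $(A-\lam)Q=Q(A-\lam)=1$ shows that $\Pi$ commutes with
$A$, and that the polar part of $-Q$ is the finite sum
\begin{equation}\label{laurent}
\sum_{j\geq0}\frac{(A-\lam_0)^j\Pi}{(\lam-\lam_0)^{j+1}} .
\end{equation}
So the range of $\Pi$ consists of generalized eigenvectors of $A$. On
such a vector $(\lam-A)^{-1}$ is a finite geometric series, whose residue
is the vector itself. Hence $\Pi$ is a projector. Since $A-\lam_0$ is
nilpotent on its range, the trace of \eqref{laurent} is
$\rank\Pi/(\lam-\lam_0)$.

\begin{proposition}\label{mult}
If $\lam_0\notin-\half-\nn_0$, then $\rank\Pi=m_+(\lam_0)$.
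\end{proposition}

\begin{proof}
We first show that $m_+(\lam_0)=\dim\Pi(C_0^\infty(X))$. Let $F(\lam)$ be
$Q(\lam)$ or $-iR_+(\lam)$, acting on $C_0^\infty(X)$. It inverts
$L-\lam$, with $L=A$ or $L=iD$. Let $\mathcal P(F)$ be the space of polar
parts at $\lam_0$ of $F(\lam)f(\lam)$, where $f(\lam)$ is a holomorphic
family in $C_0^\infty(X)$ with fixed support. Families independent of
$\lam$ suffice, because $(\lam-\lam_0)F(\lam)f$ and $F(\lam)(L-\lam_0)f$
have the same polar part. For such a family the polar part is determined
by its residue, as in \eqref{laurent}. Hence
$\dim\mathcal P(F)=\rank\Res_{\lam_0}F$. By \eqref{RQ}, multiplication by
$x^s$ identifies the two spaces $\mathcal P(F)$, and the claim follows.

It remains to see that $\Pi(C_0^\infty(X))$ is the whole range of $\Pi$.
Let $\dot C^\infty$ be the space of sections vanishing to infinite order
at $\pl\Xb$, which is the closure of $C_0^\infty(X)$ in $C^\infty(\Xb)$.
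Take $f\in C^\infty(\Xb)$ and $\lam=\lam_0$. The coefficients in
\eqref{indicial} are non-zero for $k\geq1$. So Borel's lemma gives an
equivariant $w\sim\sum_{k\geq1}q^kw_k$, of degree $1-s$, such that
$\Box w-\rho^{-s-1}Bf$ vanishes to infinite order at the boundary. By
\eqref{defA}, $f-(A-\lam_0)(\rho^s\Dc w)\in\dot C^\infty$. Iterating,
\[
C^\infty(\Xb)=(A-\lam_0)^jC^\infty(\Xb)+\dot C^\infty
\qquad\text{for every }j .
\]
For $j$ large, $\Pi$ kills the first summand. As $\Pi$ is continuous and
of finite rank, its range is $\Pi(\dot C^\infty)=\Pi(C_0^\infty(X))$.
\end{proof}

\section{The zeta function and the eta invariant}

\subsection{The trace formula}
A continuous map $H^k(\Xb)\to C^\infty(\Xb)$ is of trace class on
$H^k(\Xb)$. By Proposition \ref{resolvent}, the trace
$\Tr(M(\lam)-Q(\lam))$ is therefore meromorphic on any half-plane
$\{\Re\lam>-a\}$, for $k$ large. For $\Re\lam$ large the kernel is
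continuous in $z$ with values in $C^\infty(\Xb)$, so the trace is the
integral of the local trace over the diagonal. In particular it does not
depend on $k$, and it is meromorphic on $\cc$. We write
$L_\pm=Z_\pm'/Z_\pm$.

\begin{proposition}\label{trace}
For $\Re\lam$ large, $\Tr(M(\lam)-Q(\lam))=L_-(\lam)$.
\end{proposition}

\begin{proof}
\emph{The kernel.} For $f\in\Fc_{s+1}$ with values in $S^-$, the spinor
$E(\lam)f$ has norm $O(e^{-(\Re\lam+n)d(o,y)})$ on $\hh$, where $o$ is a
base point. The sum of its $\Gamma$-translates is bounded and integrable
on $X$, hence in $L^2$. By uniqueness of $L^2$ solutions, $R_+(\lam)$ is
thus obtained by summing the model resolvent $E(\lam)\,iy$ over $\Gamma$.
Near the diagonal, $M$ accounts for the term $\gamma=1$. So in the
interior, near the diagonal, $Q-M$ has the kernel $W(y,z)B(z)$, where
\[
W(y,z)=\sum_{\gamma\neq1}E(\lam;y,\gamma(z))\,\gamma .
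\]
Define a vector field $J$ by
$\langle J(y),v\rangle=\tr_{S^+}(W(y,y)v)$. It is $\Gamma$-invariant and
of degree $-2n-1$. By Proposition \ref{resolvent}, it is $x^{2\lam-1}$
times a vector field smooth up to the boundary.

The identities $\Dc E=E\Dc=1$ give $\sum e^a\pl_{y_a}W=0$ and
$\sum(\pl_{z_a}W)e^a=0$, whence $\dvg J=0$. Apply \eqref{stokes} to
$(\log x)J$, which is $C^1$ and vanishes on the boundary. Since
$\nabla\log x=y/q-\nabla\rho/\rho$, we get
\begin{equation}\label{flux}
\Tr(M-Q)=-\int_{\Xb}\langle J,\nabla\rho/\rho\rangle\,d\sigma
=-\int_X\langle J,y\rangle\,\dv .
\end{equation}
On $\hh$ we have $y^2=1$, so $\gamma(y)\gamma y=\gamma$ and
$\tr_{S^+}(y\gamma y)=\tr_{S^-}\gamma$. With $r_\gamma=d(y,\gamma(y))$,
formula \eqref{onH} yields
\begin{equation}\label{local}
-\langle J,y\rangle=\sum_{\gamma\neq1}\Big(
a_{\lam-\half}(r_\gamma)\tr_{S^+}\gamma
-a_{\lam+\half}(r_\gamma)\tr_{S^-}\gamma\Big).
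\end{equation}

\emph{The orbital integrals.} We group the terms by conjugacy classes.
The centralizer $\Gamma_\gamma$ of $\gamma$ is generated by its primitive
root. Write $\ell=\ell(\gamma)$. In a half-space model
$\{(t,\zeta)\in\rr_+\times\rr^{2n}\}$ we have
$\gamma(t,\zeta)=e^\ell(t,O_\gamma\zeta)$ and
\[
\cosh r_\gamma=\cosh\ell+\tfrac12|\xi|^2,\qquad
\xi=t^{-1}(e^{\ell/2}O_\gamma-e^{-\ell/2})\zeta,\qquad
\dv=\frac{dt\,d\xi}{t\,\Delta(\gamma)} .
\]
A fundamental domain of $\Gamma_\gamma$ is
$\{1\leq t<e^{\ell/j(\gamma)}\}$. Hence
\begin{equation}\label{orbital}
\int_{\Gamma_\gamma\backslash\hh}g(\cosh r_\gamma)\,\dv
=\frac{\ell}{j(\gamma)\Delta(\gamma)}
\int_{\rr^{2n}}g\big(\cosh\ell+\tfrac12|\xi|^2\big)\,d\xi .
\end{equation}
Taking $g(p)=p^{-c}$ with $c$ large, we see that the series \eqref{local}
converges absolutely in $L^1(X)$. Its norm is $O(|\lam|^n)$ on each
vertical line far enough to the right.

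For decaying $g$ one has
$-\frac1{2\pi}\int_{\rr^2}g'(p+\half|\xi|^2)\,d\xi=g(p)$. Applied $n$
times, this shows that for $a_\nu$ the last integral in \eqref{orbital}
equals $e^{-\nu\ell}/(2\sinh\ell)$. Using Lemma \ref{dictionary}, we
conclude that
\[
\Tr(M-Q)=\sum_{[\gamma]\neq1}
\frac{\ell\,e^{-\lam\ell}}{j(\gamma)\Delta(\gamma)}\cdot
\frac{e^{\ell/2}\tr_{S^+}\gamma-e^{-\ell/2}\tr_{S^-}\gamma}{2\sinh\ell}
=\sum_{[\gamma]\neq1}
\frac{\ell\,\chi_-(\gamma)}{j(\gamma)\Delta(\gamma)}\,e^{-\lam\ell}
=L_-(\lam).\qedhere
\]
\end{proof}

\subsection{The divisor}\label{s:divisor}
\begin{proof}[Proof of Theorem \ref{th1}]
The assertions on $R_\pm$ are contained in Propositions \ref{resolvent}
and \ref{axis}. By Proposition \ref{trace}, $L_-$ is meromorphic on
$\cc$. Its polar part at $\lam_0$ is the trace of the polar part of
$M-Q$. By \eqref{laurent} and Proposition \ref{model}, its poles are
simple, and
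\[
\Res_{\lam_0}L_-=\rank\Pi+\Tr\Res_{\lam_0}M .
\]
If $\lam_0\notin-\half-\nn_0$, then $M$ is holomorphic at $\lam_0$.
Proposition \ref{mult} and its counterpart for $-D$ give
\begin{equation}\label{generic}
\Res_{\lam_0}L_\mp=m_\pm(\lam_0),\qquad\lam_0\notin-\tfrac12-\nn_0 .
\end{equation}

Now let $\lam_0$ be real. If $M$ has a pole there, its residue is a sum
of operators $\psi_j\rho^sE_0\Dc\rho^{-s-1}B\phi_j$ with $s$ an integer.
Each of these is a sum of terms $F\otimes e^ae^b$, with $F$ a real scalar
operator of finite rank. Since
$\tr_{S^+}(e^ae^b)=2^n\langle e^a,e^b\rangle$ is real, $\Res_{\lam_0}L_-$
is real. On the other hand, passing from $\gamma$ to $\gamma^{-1}$
inverts $h_\gamma$ and reverses $T$, so
$\chi_+(\gamma^{-1})=\overline{\chi_-(\gamma)}$. Together with the
self-adjointness of $D$, this gives
\[
L_+(\lam)=\overline{L_-(\bar\lam)},\qquad R_-(\lam)=R_+(\bar\lam)^* .
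\]
Therefore $\Res_{\lam_0}L_+=\Res_{\lam_0}L_-$ and
$m_+(\lam_0)=m_-(\lam_0)$.

In all cases, $(Z^o)'/Z^o=L_+-L_-$ has at most a simple pole at $\lam_0$,
with the integer residue $m_-(\lam_0)-m_+(\lam_0)$. So $Z^o$ extends
meromorphically, with the stated orders. These orders vanish for
$\Re\lam_0\geq0$.
\end{proof}

\begin{remark*}
Let $\Gamma$ be generated by a translation of length $\ell$ with trivial
holonomy. Then
$Z_+=Z_-=\prod_{k\in\nn_0^{2n}}(1-e^{-(\lam+n+|k|)\ell})^{2^n}$, so
$Z^o\equiv1$. Yet by \eqref{generic} both resolvents have a pole at
$\lam=-n$. Thus a resonance need not be a zero or a pole of $Z^o$.
\end{remark*}

\subsection{Eta invariant}
\begin{proof}[Proof of Theorem \ref{th2}]
Fix a large $c$. By the spectral theorem, on $X$ as well as on $\hh$,
\[
De^{-tD^2}=\frac1{2\pi i}\int_{\Re\lam=c}
e^{t\lam^2}\big(R_+(\lam)+R_-(\lam)\big)\,\lam\,d\lam .
\]
We subtract the two formulas near the diagonal. On $\hh$ the kernel of
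$De^{-tD^2}$ vanishes on the diagonal (see the Appendix). By the proof of
Proposition \ref{trace}, the difference of the two kernels of $R_+(\lam)$
has local trace $i\langle J,y\rangle$. This function has $L^1$ norm
$O(|\lam|^n)$ and integral $-iL_-(\lam)$. For $R_-(\lam)$ the
corresponding integral is $iL_+(\lam)$. Hence the local trace of
$De^{-tD^2}$ is integrable on $X$, and with $L=L_+-L_-$,
\[
\Theta(t)=\frac1{2\pi}\int_{\Re\lam=c}e^{t\lam^2}L(\lam)\,\lam\,d\lam .
\]
The function $L$ is holomorphic near $\{\Re\lam\geq0\}$ by Theorem
\ref{th1}, and it is $O(e^{-\epsilon\Re\lam})$ for $\Re\lam\geq c$ by
\eqref{zeta}. We may therefore move the contour to the two rays
$\arg\lam=\pm\pi/3$. On these rays $|e^{t\lam^2}|=e^{-t|\lam|^2/2}$ and
$L$ is integrable, so the double integral defining $\eta(D)$ converges
absolutely. Moreover
\[
\pi^{-1/2}\int_0^\infty t^{-1/2}e^{t\lam^2}\lam\,dt=\pm i
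\qquad\text{for }\arg\lam=\pm\pi/3 .
\]
Let $\log Z^o$ be the branch on $\{\Re\lam\geq0\}$ which vanishes at
$+\infty$. Then
\[
\eta(D)=\frac{i}{2\pi}\Big(\int_0^{e^{i\pi/3}\infty}
+\int_0^{e^{-i\pi/3}\infty}\Big)L(\lam)\,d\lam
=\frac1{\pi i}\log Z^o(0).\qedhere
\]
\end{proof}

\appendix
\section{Spinors in the hyperboloid model}

We prove Lemma \ref{dictionary}. For $y\in\hh$ and $v\in T_y\hh$ one has
$(iyv)^2=-|v|^2$. So $\cl(v)=iyv$ makes $S^+$ and $S^-$ irreducible
Clifford modules for $T_y\hh$. Multiplication by $y$ exchanges them and
anticommutes with $\cl(v)$, so they are the two inequivalent ones. Let
$S^+$ be the one which defines $\Sigma$. The map $[g,u]\mapsto(g(o),gu)$
identifies the homogeneous spinor bundle with $\hh\times S^+$, and
$(y\,\cdot,\cdot)$ is an invariant metric on it.

Parallel transport along the geodesic with unit initial velocity $v$ at
$y$ is given by the transvection $\exp(\frac t2vy)$. Hence
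$\nabla_v=\pl_v+\half yv$. Let $(v_k)$ be an orthonormal basis of
$T_y\hh$. At the point $y$ we find
\[
D=i\Big(y\sum_kv_k\pl_{v_k}+n+\tfrac12\Big),\qquad
y\Dc=\sum_ay_a\pl_a-y\sum_kv_k\pl_{v_k}.
\]
On functions of degree $-s$ this gives $D+i\lam=-iy\Dc$.

If $y$ lies on the axis of $\gamma$, then
$\gamma=h_\gamma\exp(\half\ell(\gamma)Ty)$, where $h_\gamma$ commutes
with $y$ and $T$. On the $\pm i$-eigenspace of $\cl(T)$ in $S^+$ we have
$Ty=i\,\cl(T)=\mp1$. On $S^-=yS^+$ these signs are reversed. The formula
for $\tr_{S^\pm}\gamma$ follows.

Finally, the geodesic symmetry about a point $o\in\hh$ is
$y\mapsto oyo$. The operator $u\mapsto o\,u(oyo)$ commutes with $\Dc$ and
with multiplication by $y$, while multiplication by $y$ is parallel and
anticommutes with $\cl(v)$. So the unitary operator
$u\mapsto yo\,u(oyo)$ anticommutes with $D$. It is the identity on the
fibre over $o$. Therefore the kernel of $De^{-tD^2}$ on $\hh$ vanishes at
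$(o,o)$.

\end{document}
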